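\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[left=2.8cm,right=2.8cm,bottom=3.1cm,top=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Rep}{\mathcal R}
\newcommand{\hRep}{\overline{\mathcal R}}
\newcommand{\Ob}{\mathcal O}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
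\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}

\title[Bloch invariants and components]{Bloch invariants and components of representation varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Bloch invariant classifies the components of the $\SL(n,\C)$ representation varieties of a closed hyperbolic $3$-manifold, stably and up to torsion. Two representations have the same Galois conjugate volumes if and only if they lie on a common component after taking multiples and adding a common summand. We also show that representations over any field of characteristic zero, taken up to polynomial deformation, rationally compute the cohomology of the manifold with coefficients in algebraic $K$-theory.
\end{abstract}
\maketitle

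\section{Introduction}
The Ptolemy coordinates of Garoufalidis, Thurston and Zickert~\cite{GTZ} turn an $\SL(n,\C)$-representation of a $3$-manifold group into a formal sum of ideal simplices. Zickert~\cite{Zickert} extended the coordinates to arbitrary boundary holonomy and showed that the Dehn invariant of this sum is a boundary term. For a closed manifold the sum lies in the Bloch group, and its volume does not change when the representation is deformed. In this paper we prove a converse for closed hyperbolic manifolds: the volumes of the Galois conjugates are, stably and up to torsion, the \emph{only} obstructions to deforming one representation into another. It follows that the components of the representation varieties of any one such manifold recover the entire Bloch group of $\Qbar$.

Throughout, $M$ is a closed, connected, oriented hyperbolic $3$-manifold, $\pi=\pi_1(M)$, and $k$ is a field of characteristic $0$. We write $m\rho$ for the direct sum of $m$ copies of $\rho$, and $1^n$ for the trivial representation of rank $n$.

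\subsection{The Bloch invariant}\label{sec:Bloch}
Let $\SL(k)=\bigcup_n\SL(n,k)$, regarded as a discrete group. For $j=2,3$ we have $H_j(\SL(k);\Q)=K_j(k)\otimes\Q$, so a representation $\rho\colon\pi\to\SL(n,k)$ has an invariant
\begin{equation}
\beta(\rho)=\rho_*[M]\in K_3(k)\otimes\Q .
\end{equation}
By Suslin~\cite{Suslin}, $K_3(\Qbar)\otimes\Q$ is the \emph{Bloch group} $\B(\Qbar)$, and for $k=\Qbar$ we call $\beta(\rho)$ the \emph{Bloch invariant}. For $k=\C$, the \emph{volume} $\Vol(\rho)$ is the Borel regulator of $\beta(\rho)$. Both can be computed from Ptolemy coordinates~\cite{GTZ}. Let $\Aut(\C)$ be the group of field automorphisms of $\C$. We shall use two classical facts.
\begin{enumerate}
\item[(V1)] The volume is additive under direct sums, and is constant on the connected components of $\Hom(\pi,\SL(n,\C))$~\cite{CheegerSimons,Reznikov}.
\item[(V2)] Representations $\rho_0,\rho_1$ over $\Qbar$ have the same Bloch invariant if and only if $\Vol(\sigma\rho_0)=\Vol(\sigma\rho_1)$ for all $\sigma\in\Aut(\C)$. Moreover, $K_2(\Qbar)\otimes\Q=0$~\cite{Borel}.
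\end{enumerate}

\subsection{Components of representation varieties}
For a closed oriented surface, the variety of representations in $\SL(n,\C)$ is connected (Goldman~\cite{Goldman}, Li~\cite{Li}). In dimension $3$ the picture is very different. There can be arbitrarily many components (Reznikov~\cite{Reznikov}), and the singularities are essentially arbitrary (Kapovich--Millson~\cite{KapovichMillson}).

One way to look for structure is to consider all $n$ at once. This is the idea behind Carlsson's deformation $K$-theory, developed by Lawson~\cite{Lawson} and Ramras. In the unitary case, Ramras computed it for surface groups~\cite{RamrasYM} and proved excision for free products~\cite{RamrasExcision}. We shall need the following group.

\begin{definition}
The set $\coprod_n\pi_0\Hom(\pi,\SL(n,\C))$ is a commutative monoid under direct sum. The \emph{group of stable components} $D(M)$ is its Grothendieck group modulo the trivial representations.
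\end{definition}

\subsection{Statement of results}
\begin{theorem}\label{thm:Main}
For representations $\rho_0,\rho_1\colon\pi\to\SL(n,\C)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Vol(\sigma\rho_0)=\Vol(\sigma\rho_1)$ for all $\sigma\in\Aut(\C)$.
\item[(b)] There exist $m\geq1$ and $\tau\colon\pi\to\SL(l,\C)$ such that $m\rho_0\oplus\tau$ and $m\rho_1\oplus\tau$ lie in the same connected component of $\Hom(\pi,\SL(mn+l,\C))$.
\item[(c)] There exist $m$ and $\tau$ as in (b) such that $m\rho_0\oplus\tau$ and $m\rho_1\oplus\tau$ lie in a common irreducible component.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Bloch}
Assigning to a component the Bloch invariant of any of its algebraic points defines an isomorphism
\begin{equation}
D(M)\otimes\Q\cong\B(\Qbar).
\end{equation}
In particular, $D(M)\otimes\Q$ does not depend on $M$.
\end{corollary}

\begin{corollary}\label{cor:Cover}
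There is a finite cover $M'$ of $M$ with the following property. If $\rho_0$ and $\rho_1$ satisfy (a), then for some $m\geq 1$ and some $l$, the restrictions of $m\rho_0\oplus1^l$ and $m\rho_1\oplus1^l$ to $\pi_1(M')$ lie in the same connected component.
\end{corollary}

\begin{example}
Let $\rho\colon\pi\to\SL(2,\C)$ be a lift of the geometric representation. The volumes of the conjugates of $\Sym^2\rho$ are $4$ times those of $\rho$~\cite{GTZ}, so Theorem~\ref{thm:Main} applies to $4\rho$ and $\Sym^2\rho\oplus1^5$. If $M$ is a rational homology sphere, then $H^1(M;\Sym^j\rho)=0$ for all $j\geq 0$~\cite{Raghunathan}, so the conjugacy class of any sum of symmetric powers of $\rho$ is a connected component. Hence $\tau$ cannot in general be taken to be trivial on $M$ itself.
\end{example}

\subsubsection{Polynomial deformations}
Theorem~\ref{thm:Main} follows from a result over arbitrary fields of characteristic $0$. Let $\hRep(M;k)$ be the Grothendieck group, under direct sum, of finite dimensional representations of $\pi$ over $k$, modulo the relation $[E(0)]=[E(1)]$ for each homomorphism $E\colon\pi\to\GL(n,k[t])$. Following Quillen, a representation defines a map $M\to\Z\times B\GL(k)^+$. The Chern--Dold character of this map is an element of $\bigoplus_jH^j(M;K_j(k)\otimes\Q)$.

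\begin{theorem}\label{thm:KTheory}
This construction gives an isomorphism
\begin{equation}\label{eq:KIso}
\hRep(M;k)\otimes\Q\cong\bigoplus_{j=0}^3H^j(M;K_j(k)\otimes\Q).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:Polynomial}
Two representations $\rho_0,\rho_1\colon\pi\to\SL(n,k)$ induce the same maps $H_j(M;\Q)\to H_j(\SL(k);\Q)$ for $j=2,3$ if and only if there exist $m\geq1$, $\tau\colon\pi\to\SL(l,k)$, and a homomorphism
\begin{equation}
F\colon\pi\to\SL(mn+l,k[t])
\end{equation}
with $F(0)\cong m\rho_0\oplus\tau$ and $F(1)\cong m\rho_1\oplus\tau$. For $k=\Qbar$ this happens if and only if $\rho_0$ and $\rho_1$ have the same Bloch invariant.
\end{corollary}

\begin{remark}
Surjectivity in Corollary~\ref{cor:Bloch} can also be deduced from the virtual domination theorems of Sun~\cite{Sun} and Liu--Sun~\cite{LiuSun}, by pulling back and inducing representations. The main point is injectivity, for which deformations have to be constructed.
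\end{remark}

\begin{remark}
Hyperbolicity cannot be dropped: for a lens space all volumes vanish and all representations are rigid. We do not determine the torsion in $D(M)$, we give no bounds for $m$ and $l$, and we do not treat manifolds with cusps.
\end{remark}

\section{Preliminaries}

\subsection{Local systems and bending}
Let $R$ be a commutative $k$-algebra. A \emph{local system} on a space $X$ is a local system of finitely generated free $R$-modules. These form an additive category $\Loc(X;R)$, whose Grothendieck ring under direct sum we denote by $\Rep(X;R)$. A finite cover $p\colon X'\to X$ has a pushforward $p_*$ (induction), which commutes with restriction to subspaces and satisfies $p_*p^*V=V\otimes p_*1$.

Let $c$ be a properly embedded, co-oriented hypersurface in a manifold $X$, let $V$ be a local system on $X$, and let $\alpha\in\Aut(V|_c)$. The \emph{bending} $V_\alpha$ is obtained by cutting $V$ along $c$ and regluing by $\alpha$. We identify $V_\alpha|_c$ with $V|_c$ using the negative side of $c$, so that $(V_\alpha)_\beta=V_{\alpha\beta}$.

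\subsection{Characters}
For a finitely generated group $G$, let $\Ch(G)$ be the ring of functions $G\to\Q$ that factor through a finite quotient, on which they depend only on the conjugacy class of the cyclic subgroup generated by an element. We also regard them as functions on the profinite completion $\widehat G$. By Artin's induction theorem, $\Ch(G)$ is the $\Q$-span of the characters of the representations over $\Q$ with finite image. Such representations are determined by their characters, so for $G=\pi_1(X)$ we have a ring homomorphism
\begin{equation}\label{eq:Characters}
\Ch(G)\to\Rep(X;R)\otimes\Q,
\end{equation}
compatible with restriction and induction. If $p$ is a regular cover of degree $d$ with fundamental group $N$, the indicator function $\mathbf 1_N$ maps to $[p_*1]/d$.

\subsection{Quasiconvex subgroups}\label{sec:Subgroups}
A subgroup is a \emph{virtual retract} if it is a retract of a subgroup of finite index. By Agol~\cite{Agol}, $\pi$ has a finite index subgroup $\Pi$ which is \emph{special}, i.e.\ the fundamental group of a compact special cube complex. This property passes to subgroups of finite index and to quasiconvex subgroups. By Haglund--Wise~\cite{HaglundWise}, $\Pi$ is a virtual retract of a finitely generated right-angled Artin group, and every quasiconvex subgroup of $\Pi$ is separable and is a virtual retract.

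\begin{definition}
A \emph{piece} is a compact, connected, oriented, aspherical $3$-manifold $X$ whose fundamental group is a quasiconvex subgroup of infinite index in such a group $\Pi$. A \emph{malnormal pair} $(X,A)$ is a piece $X$ and a compact subsurface $A\subset\partial X$ with aspherical, $\pi_1$-injective components, whose fundamental groups form a malnormal family. This means that distinct components of the preimage $\widetilde A$ of $A$ in the universal cover have stabilizers with trivial intersection. We call these stabilizers \emph{peripheral subgroups}.
\end{definition}

If $X$ is a piece, every finitely generated subgroup of $\pi_1(X)$ is quasiconvex, by a theorem of Thurston~\cite[Proposition~7.1]{Morgan}. Such subgroups are therefore separable and are virtual retracts of $\pi_1(X)$, and the intersection of two of them is finitely generated. A connected finite cover of a malnormal pair is a malnormal pair.

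\begin{lemma}\label{lemma:Retraction}
Let $(X,A)$ be a malnormal pair and $B$ a connected finite cover of a component of $A$. There is a finite cover $(X',A')$ such that $\pi_1(X')$ retracts onto $\pi_1(B)$. For any such cover, $B$ is a component of $A'$ and $X'$ retracts onto $B$.
\end{lemma}
\begin{proof}
The cover exists since $\pi_1(B)$ is a virtual retract. Let $r$ be the retraction of groups and $P$ the peripheral subgroup of $\pi_1(X)$ corresponding to $B$. If $x\in P\cap\pi_1(X')$, some power $x^j$, $j\geq1$, lies in $\pi_1(B)$, so $r(x)^j=x^j$. Roots are unique in a torsion-free hyperbolic group, so $x=r(x)\in\pi_1(B)$. Hence $B$ is a component of $A'$. Since $B$ is aspherical, $r$ is induced by a retraction of spaces.
\end{proof}

\begin{theorem}[Wilton--Zalesskii~{\cite[Proposition~3.2, Theorem~3.3]{WZ}}]\label{thm:WZ}
Let $G$ be a torsion-free hyperbolic group with a special subgroup of finite index. Then $\widehat G$ is torsion-free. If $G$ is special, the closures in $\widehat G$ of a finite malnormal family of quasiconvex subgroups form a malnormal family.\qed
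\end{theorem}

We also need the following form of a combination theorem of Mart\'{\i}nez-Pedroza.

\begin{proposition}\label{prop:Combination}
Let $(X,A)$ be a malnormal pair, $P$ a peripheral subgroup, and $H\subset\pi_1(X)$ a finitely generated subgroup. There is a finite index subgroup $P'\subset P$ containing $H\cap P$, such that $J=\langle H,P'\rangle$ satisfies:
\begin{enumerate}
\item $J=H*_{H\cap P}P'$.
\item Every subgroup of $J$ that lies in a peripheral subgroup is conjugate in $J$ into $H$ or into $P'$.
\item $H$ is a retract of $J$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $P\neq1$. The group $\pi_1(X)$ is hyperbolic relative to its non-trivial peripheral subgroups~\cite[Theorem~7.11]{Bowditch}, and $H$ is relatively quasiconvex since it is undistorted~\cite[Theorem~1.5]{Hruska}. In this situation,~\cite[Theorem~1.1]{MP} gives a constant $\ell$ such that (1) and (2) hold whenever $H\cap P\subset P'\subset P$ and all elements of $P'\setminus H$ have word length at least $\ell$. Since $H\cap P$ is separable and is a virtual retract, there is such a $P'$ that has finite index in $P$ and retracts onto $H\cap P$. Then (3) follows from (1).
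\end{proof}

\section{Extending local systems from the boundary}\label{sec:Extension}
Let $(X,A)$ be a malnormal pair and let
\begin{equation}
\Ob(X,A)=\operatorname{coker}\big(\Rep(X;R)\to\Rep(A;R)\big)\otimes\Q .
\end{equation}
The goal of this section is the following lifting property for polynomial families.

\begin{theorem}\label{thm:Extension}
Let $R=k[t_1,\dots,t_p]$, let $V$ be a local system on $A$, and let $V_0$ be the local system over $R$ obtained by setting $t_1=\dots=t_p=0$ in the holonomy of $V$. Then $[V]=[V_0]$ in $\Ob(X,A)$.
\end{theorem}

For a connected finite cover $B$ of a component of $A$ and a local system $V$ on $B$, let $\langle B,V\rangle\in\Ob(X,A)$ be the class of the pushforward of $V$, extended by zero to the other components of $A$. If $(X',A')$ is a finite cover of $(X,A)$, pushforward gives a map $\Ob(X',A')\to\Ob(X,A)$ preserving these symbols. Hence, relations among them may be proved in a finite cover.

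The idea is that a bending of $B$ extends to a bending of a cover of $X$, but disturbs the other boundary components. We arrange that two bendings disturb different components, so that the disturbances cancel in a second difference. This makes $\langle B,V\rangle$ invariant under bending by commutators, which in turn forces it to be a bordism invariant.

\subsection{Invariance under covers}
\begin{lemma}\label{lemma:Covers}
If $p\colon B'\to B$ is a connected regular cover of degree $d$, then $\langle B',p^*V\rangle=d\langle B,V\rangle$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:Retraction} we may assume that $B$ is a component of $A$ and that there is a retraction $r\colon X\to B$. Let $G=\pi_1(X)$, let $P_0=\pi_1(B),P_1,\dots,P_s$ be the groups of the components of $A$, and let $N=\pi_1(B')$. Taking closures in $\widehat G$, consider the compact sets
\begin{equation}
Z=\overline P_0\setminus\overline N,\qquad Z'=\overline N\cup\overline P_1\cup\dots\cup\overline P_s .
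\end{equation}
By Theorem~\ref{thm:WZ} and the normality of $N$ in $P_0$, no element of $Z$ is conjugate to an element of $Z'$. By compactness the same holds for their images in some finite quotient of $G$. Let $\theta$ be the function on this quotient which is $0$ on all conjugates of the image of $Z'$, and $1$ elsewhere. Since $Z'$ is a union of subgroups, $\theta\in\Ch(G)$. It vanishes on $P_1,\dots,P_s$, and since $N$ is separable it equals $1-\mathbf 1_N$ on $P_0$. Hence $\theta\cdot[r^*V]\in\Rep(X;R)\otimes\Q$ restricts to $[V]-[p_*p^*V]/d$ on $B$, and to $0$ on the other components of $A$.
\end{proof}

\subsection{Invariance under bending}
By a \emph{cut} in a surface we mean a co-oriented essential simple closed curve or a co-oriented properly embedded arc.

\begin{lemma}\label{lemma:Wall}
Let $c$ be a cut in a component $B$ of $A$. There exist a finite cover $(X',A')$, a component $B'$ of $A'$ covering $B$, a component $c'\subset B'$ of the preimage of $c$, a two-sided properly embedded surface $W\subset X'$, and a retraction $r\colon X'\to B'$ such that
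\begin{equation}
W\cap B'=c',\qquad r(Y)\subset c'.
\end{equation}
Here $Y$ is the union of $W$ and all components of $A'\setminus B'$ that meet $W$.
\end{lemma}
\begin{proof}
We may assume that there is a retraction $r_0\colon X\to B$ transverse to $c$. Let $W$ be the component of $r_0^{-1}(c)$ containing $c$. Then $W\cap B=c$. Pick a base point on $c$, let $P=\pi_1(B)$ and $C=\pi_1(c)$, and let $H_0$ be the image of $\pi_1(W)$ in $\pi_1(X)$. Note that $r_0$ retracts $H_0$ onto $C$.

In the universal cover, $H_0$ is the stabilizer of a component $\widetilde W$ of the preimage of $W$. The components of the preimage of $A\setminus B$ that meet $\widetilde W$ form finitely many $H_0$-orbits. Let $P_1,\dots,P_s$ be the stabilizers of representatives. Using Proposition~\ref{prop:Combination}, define $H_i=\langle H_{i-1},P_i'\rangle$ inductively, and let $H=H_s$. By part (3) of the proposition, $H$ retracts onto $H_0$, and hence onto $C$.

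We claim that $H\cap P=C$. Clearly $C\subset H\cap P$, so we may assume that $H\cap P\neq 1$. By malnormality $H\cap P$ is not conjugate into any $P_i$, so by repeated use of part (2), it is conjugate into $H_0$. Applying $r_0$, we see that $H\cap P$ is conjugate in $P$ into $C$. Thus $c$ is closed and $H\cap P$ is cyclic. An essential simple closed curve generates a maximal cyclic subgroup of $P$, so the claim follows.

The surface $W$ lifts to the cover of $X$ with group $H$. Since $H\cap P_i$ has finite index in $P_i$, the components of the preimage of $A\setminus B$ that meet this lift are compact. Let $Y$ be their union with the lift. Since $H$ is separable, $Y$ embeds in a finite cover $X^+$ of $X$ with $H\subset\pi_1(X^+)$~\cite{Scott}. Applying Proposition~\ref{prop:Combination} in $X^+$, we obtain a finite index subgroup $P'$ of $P$ with
\begin{equation}
J=\langle H,P'\rangle=H*_CP'\subset\pi_1(X^+).
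\end{equation}
The retraction $H\to C$ extends to a retraction $J\to P'$. Let $X'$ be a finite cover of $X^+$ whose group retracts onto $J$. We then have a retraction $\phi\colon\pi_1(X')\to P'$ with $\phi(H)=C$.

The image of $\pi_1(Y)$ lies in $H$, so $Y$ lifts to $X'$. We keep the names $W$ and $Y$ for the lifts, and let $c'\subset W$ be the lift of $c$. By Lemma~\ref{lemma:Retraction}, the component $B'$ of $A'$ containing $c'$ has group $P'$. The set $Y$ meets the preimage of $B$ exactly in $c'$, and it is the union described in the lemma. Since $\phi$ maps $\pi_1(Y)$ to $C$, it is induced on $Y$ by a retraction $Y\to c'$. Together with the identity of $B'$ this gives a map $Y\cup B'\to B'$, which induces $\phi$ by van Kampen's theorem. As $B'$ is aspherical, this map extends to the required $r$.
\end{proof}

\begin{proposition}\label{prop:Bending}
Let $B$ be a connected finite cover of a component of $A$, $c$ a cut in $B$, and $V$ a local system on $B$. If $\gamma$ is in the commutator subgroup of $\Aut(V|_c)$, then $\langle B,V_\gamma\rangle=\langle B,V\rangle$.
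\end{proposition}
\begin{proof}
We may assume that $B$ is a component of $A$. We first prove the result for the pair $(B',c')$ of Lemma~\ref{lemma:Wall}. Let $U$ be a local system on $B'$ and let $\alpha,\beta\in\Aut(U|_{c'})$. Put $E=r^*U$ and $E'=r^*(U_\alpha)$. Since $r(Y)\subset c'$, we have $E|_Y=E'|_Y$, and $\beta$ pulls back to an automorphism of this local system on $Y$. We may thus bend both $E$ and $E'$ by $\beta$ along $W$. Consider
\begin{equation}\label{eq:SecondDifference}
[E'_\beta]-[E']-[E_\beta]+[E]\in\Rep(X';R).
\end{equation}
On a component of $A'$ disjoint from $W$, the bending has no effect, so~\eqref{eq:SecondDifference} restricts to $0$. On a component contained in $Y$, we have $E=E'$ and $E_\beta=E'_\beta$, so it again restricts to $0$. The only remaining component is $B'$. Hence,
\begin{equation}
\langle B',U_{\alpha\beta}\rangle-\langle B',U_\alpha\rangle-\langle B',U_\beta\rangle+\langle B',U\rangle=0 .
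\end{equation}
This says that $\alpha\mapsto\langle B',U_\alpha\rangle-\langle B',U\rangle$ is a homomorphism to an abelian group, so the result holds for $(B',c')$.

Now let $p\colon B''\to B$ be a connected regular finite cover factoring as $B''\overset{f}{\to}B'\to B$, and let $c''$ be a component of $f^{-1}(c')$. For a local system $U$ on $B''$, $f_*$ turns bending along $c''$ into bending along $c'$, via a homomorphism $\Aut(U|_{c''})\to\Aut((f_*U)|_{c'})$. So the result holds for $(B'',c'')$. Deck transformations of $p$ do not change pushforwards to $A$, so it holds for every component of $p^{-1}(c)$. Finally, $p^*(V_\gamma)$ is obtained from $p^*V$ by bending along each of these components by an element of the commutator subgroup. Thus $\langle B'',p^*(V_\gamma)\rangle=\langle B'',p^*V\rangle$, and we conclude by Lemma~\ref{lemma:Covers}.
\end{proof}

\subsection{Invariance under bordism}
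Let $n\geq3$ and let $\Gamma=E_n(R)$ be the group generated by elementary matrices. A \emph{$\Gamma$-system} is the local system associated to a flat $\Gamma$-bundle. Since $\Gamma$ is perfect, Proposition~\ref{prop:Bending} applies to bending by an element of $\Gamma$ along a cut on which the local system is trivial.

Let $B$ be a closed, connected finite cover of a component of $A$. Its genus $g$ is at least $2$. If $V$ is a $\Gamma$-system on $B$ and $c$ a non-separating curve, choose a curve meeting $c$ once, and let $V^c$ be obtained by bending $1^n$ along this curve by the holonomy of $V$ around $c$. With the appropriate co-orientation we have
\begin{equation}\label{eq:Model}
V^c|_c\cong V|_c,\qquad\langle B,V^c\rangle=\langle B,1^n\rangle .
\end{equation}

\begin{lemma}\label{lemma:MCG}
If $V$ is a $\Gamma$-system and $f$ an orientation preserving homeomorphism of $B$, then $\langle B,f^*V\rangle=\langle B,V\rangle$.
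\end{lemma}
\begin{proof}
We may assume that $f$ is a Dehn twist along a non-separating curve $c$. Then $f^*V=V_\alpha$ and $f^*V^c=V^c_\alpha$, where $\alpha$ is the monodromy automorphism of $V|_c\cong V^c|_c$ or its inverse. Bending $V\oplus V^c_\alpha$ by $\alpha\oplus\alpha^{-1}$ gives $V_\alpha\oplus V^c$. Since $\alpha\oplus\alpha^{-1}$ is the commutator of $\alpha\oplus1$ and the interchange of the summands, we get
\begin{equation}
\langle B,f^*V\rangle-\langle B,V\rangle=\langle B,f^*V^c\rangle-\langle B,V^c\rangle .
\end{equation}
Both $V^c$ and $f^*V^c$ are bendings of $1^n$ by an element of $\Gamma$, so the right hand side is $0$.
\end{proof}

\begin{lemma}\label{lemma:Bordism}
If two $\Gamma$-systems $V$ and $V'$ on $B$ define the same class in $H_2(\Gamma;\Z)$, then $\langle B,V\rangle=\langle B,V'\rangle$.
\end{lemma}
\begin{proof}
Fix a non-separating curve $c$. For odd $d$, let $B_d$ be the cyclic cover made from $d$ copies of $B$ cut along $c$. Let $V_d$ be the local system on $B_d$ which is $V$ on the first copy and $V^c$ on the others. Its pushforward to $B$ is the bending of $V\oplus(d-1)V^c$ along $c$ by a $d$-cycle. This is an even permutation, hence a product of commutators. By Proposition~\ref{prop:Bending} and~\eqref{eq:Model},
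\begin{equation}\label{eq:Handles}
\langle B_d,V_d\rangle=\langle B,V\rangle+(d-1)\langle B,1^n\rangle .
\end{equation}
In each of the last $d-1$ copies, $V^c$ is trivial on a subsurface of genus $g-1$ with one boundary curve, and collapsing this subsurface leaves an annulus. So $(B_d,V_d)$ is the connected sum of $(B,V)$ and a surface of genus $(d-1)(g-1)$ with the trivial local system.

Since $H_2(\Gamma;\Z)$ is the second oriented bordism group of $B\Gamma$, there is a connected oriented $3$-dimensional bordism with a $\Gamma$-system from $(B,V)$ to $(B,V')$. It can be built from $h$ one-handles followed by $h$ two-handles. Adding canceling pairs, we may assume that $h=(d-1)(g-1)$ with $d$ odd. Let $(\Sigma,U)$ be the middle surface with its $\Gamma$-system. The part of the bordism below $\Sigma$ is the boundary connected sum of $B\times I$ and a handlebody of genus $h$. Hence there is an orientation preserving homeomorphism $f\colon B_d\to\Sigma$ such that $f^*U$ is obtained from $V_d$ by bending by elements of $\Gamma$ along $h$ disjoint meridians of the handlebody. This gives $\langle B_d,f^*U\rangle=\langle B_d,V_d\rangle$. Turning the bordism upside down, we similarly find $f'$ with $\langle B_d,f'^*U\rangle=\langle B_d,V'_d\rangle$. The result follows from Lemma~\ref{lemma:MCG} for $B_d$, and~\eqref{eq:Handles}.
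\end{proof}

\subsection{Proof of Theorem~\ref{thm:Extension}}
We must show that $\langle B,V\rangle=\langle B,V_0\rangle$ for each component $B$ of $A$. Since $R^*=k^*$, we have $\det V=\det V_0$, and after adding the inverse of this to both, we may assume that it is trivial. Recall that $K_j(k)\to K_j(R)$ is an isomorphism for all $j$~\cite[Chapter~V]{Weibel}. The case $j=1$ shows that after adding trivial summands, $V$ and $V_0$ are $\Gamma$-systems for $\Gamma=E_n(R)$.

If $B$ has boundary, every $\Gamma$-system is obtained from $1^n$ by bending by elements of $\Gamma$ along arcs that cut $B$ into a disk. So both symbols equal $\langle B,1^n\rangle$. If $B$ is closed, we use that the endomorphism $R\to k\to R$ acts as the identity on $K_2(R)=\varinjlim_nH_2(E_n(R);\Z)$. For large $n$ the classes of $V$ and $V_0$ in $H_2(\Gamma;\Z)$ thus agree, and Lemma~\ref{lemma:Bordism} applies.\qed

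\section{Excision}\label{sec:Excision}
We now turn Theorem~\ref{thm:Extension} into a Mayer--Vietoris sequence. The use of two simplicial directions, one for objects and one for morphisms, is modeled on Grayson~\cite{Grayson}. The use of telescopes follows Lawson~\cite{Lawson} and Ramras~\cite{RamrasExcision}.

\subsection{The spectrum of polynomial families}
For an additive category $\mathcal A$, let $B\mathcal A$ be the classifying space of its groupoid of isomorphisms. It is an $E_\infty$-space under direct sum, and we let $K(\mathcal A)$ be the connective spectrum given by its group completion. For a finite complex $X$, write $K(X;R)=K(\Loc(X;R))$. Let $\Delta_p=k[t_0,\dots,t_p]/(\sum t_i-1)$ be the standard simplicial $k$-algebra, and define
\begin{equation}
\K(X)=|K(X;\Delta_\bullet)| .
\end{equation}
This depends only on the homotopy type of $X$, and $\pi_0\K(M)=\hRep(M;k)$.

The space $B\Loc(X;R)$ is the space of maps from $X$ to $\coprod_nB\GL(n,R)$. This gives a natural map from $K(X;R)$ to the function spectrum $K(\mathrm{pt};R)^X$. By homotopy invariance, $K(\mathrm{pt};\Delta_p)$ is equivalent to the $K$-theory spectrum $K(k)$, so we obtain a natural map
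\begin{equation}
\kappa_X\colon\K(X)\to K(k)^X .
\end{equation}
We call a map of spectra a \emph{$\Q$-equivalence} if it is an isomorphism on $\pi_j\otimes\Q$ for all $j\geq0$. No condition is imposed in negative degrees.

\subsection{Cutting along a surface}
Let $X$ be either a piece or the closed manifold with group $\Pi$. Let $S\subset X$ be a connected, two-sided, aspherical, $\pi_1$-injective, properly embedded surface whose group is quasiconvex and malnormal in $\pi_1(X)$. Let $X_0$ be $X$ cut along $S$, and let $i_\pm\colon S\to X_0$ be the two inclusions. The vertex groups of a splitting over a quasiconvex subgroup are quasiconvex. So each component of $X_0$, together with the copies of $S$ in its boundary, is a malnormal pair. Define
\begin{equation}
F(R)=\operatorname{fiber}\big(i_+^*-i_-^*\colon K(X_0;R)\to K(S;R)\big).
\end{equation}
Its lowest homotopy group is
\begin{equation}
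C(R)=\pi_{-1}F(R)=\operatorname{coker}\big(i_+^*-i_-^*\colon\Rep(X_0;R)\to\Rep(S;R)\big).
\end{equation}
A local system on $X$ is the same as a local system $V$ on $X_0$ with an isomorphism $i_+^*V\cong i_-^*V$. We thus have a natural map $K(X;R)\to F(R)$.

\begin{proposition}\label{prop:Excision}
The map $\K(X)\to|F(\Delta_\bullet)|$ is a $\Q$-equivalence.
\end{proposition}

We first let only the gluing isomorphism vary. For $Z=X_0$ or $S$, let $\mathcal L_q(Z;R)$ be the full subcategory of $\Loc(Z;R\otimes\Delta_q)$ consisting of the objects isomorphic to some $V\otimes\Delta_q$ with $V\in\Loc(Z;R)$. Let $\mathcal P_q(R)$ be the full subcategory of $\Loc(X;R\otimes\Delta_q)$ consisting of the objects whose restriction to $X_0$ lies in $\mathcal L_q(X_0;R)$. Let $F_q(R)$ be the fiber of $i_+^*-i_-^*\colon K(\mathcal L_q(X_0;R))\to K(\mathcal L_q(S;R))$.

\begin{lemma}\label{lemma:Gluing}
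The map $|K(\mathcal P_\bullet(R))|\to|F_\bullet(R)|$ is a connective cover, and its cofiber is the Eilenberg--Mac Lane spectrum with $C(R)$ in degree $-1$.
\end{lemma}
\begin{proof}
By evaluating at a vertex, we see that $V\otimes\Delta_q\cong V'\otimes\Delta_q$ if and only if $V\cong V'$. Hence,
\begin{equation}
|B\mathcal L_\bullet(Z;R)|=\coprod_{[V]}B|\Aut(V\otimes\Delta_\bullet)|,
\end{equation}
where $[V]$ runs through the isomorphism classes in $\Loc(Z;R)$. In particular, the only negative homotopy group of $|F_\bullet(R)|$ is $\pi_{-1}=C(R)$. Similarly, $|B\mathcal P_\bullet(R)|$ is the disjoint union, over the isomorphism classes $[V]$ in $\Loc(X_0;R)$, of the homotopy quotients of
\begin{equation}\label{eq:Paths}
|\Iso(i_+^*V\otimes\Delta_\bullet,\,i_-^*V\otimes\Delta_\bullet)|
\end{equation}
by $|\Aut(V\otimes\Delta_\bullet)|$. The simplicial set in~\eqref{eq:Paths} is either empty or a torsor for $\Aut(i_+^*V\otimes\Delta_\bullet)$, so~\eqref{eq:Paths} is the space of paths from $i_+^*V$ to $i_-^*V$ in $|B\mathcal L_\bullet(S;R)|$. It follows that
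\begin{equation}\label{eq:Equalizer}
|B\mathcal P_\bullet(R)|\longrightarrow|B\mathcal L_\bullet(X_0;R)|\rightrightarrows|B\mathcal L_\bullet(S;R)|
\end{equation}
is a homotopy equalizer of $E_\infty$-spaces under $B\Loc(X;R)$. We must show that it remains so after group completion.

Let $T$ be the set of isomorphism classes in $\Loc(X;R)$. If $Z$ is $S$ or a component of $X_0$, there is a retraction $r$ from a finite index subgroup of $\pi_1(X)$ onto $\pi_1(Z)$. Inducing $r^*V$ to $\pi_1(X)$ shows that every $V\in\Loc(Z;R)$ is a direct summand of the restriction of a local system on $X$. Also, $T$ surjects onto $\pi_0|B\mathcal P_\bullet(R)|$. Each space in~\eqref{eq:Equalizer} is thus group completed by inverting $T$.

For any $V$, the cyclic permutation of $V\oplus V\oplus V$ is given by a product of elementary matrices in $\SL(3,\Z)$. It is joined to the identity by a matrix in $\SL(3,\Delta_1)$, and so defines a null-homotopic loop in each of the three spaces. Under this condition, inverting $T$ is computed by the telescope of translations by elements of $T$~\cite[Section~3 and Proposition~5.1]{BEHKSY}. The telescope is a filtered homotopy colimit, so it preserves homotopy equalizers. This proves the lemma.
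\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Excision}]
The inclusions of categories give a commutative diagram
\begin{equation}\label{eq:Retract}
\vcenter{\xymatrix{
|K(X;\Delta_p)|\ar[r]\ar[d]&|K(\mathcal P_q(\Delta_p))|\ar[r]\ar[d]&|K(X;\Delta_p\otimes\Delta_q)|\ar[d]\\
|F(\Delta_p)|\ar[r]&|F_q(\Delta_p)|\ar[r]&|F(\Delta_p\otimes\Delta_q)|,}}
\end{equation}
where we realize in both $p$ and $q$. For any functor $\Phi$ from $k$-algebras to spectra, the functor $R\mapsto|\Phi(\Delta_\bullet\otimes R)|$ is invariant under polynomial extensions~\cite[Section~IV.11]{Weibel}. Both horizontal compositions are therefore equivalences, so the left vertical map is a retract of the middle one.

By Lemma~\ref{lemma:Gluing}, the cofiber of the middle map is the realization of the simplicial abelian group $C(\Delta_\bullet)$, placed in degree $-1$. Apply Theorem~\ref{thm:Extension} to a local system which is $V$ on $i_+(S)$ and $0$ on $i_-(S)$. It shows that the split injection $C(k)\otimes\Q\to C(\Delta_p)\otimes\Q$ is surjective. Thus $C(\Delta_\bullet)\otimes\Q$ is constant, and the rational homotopy of the cofiber is concentrated in degree $-1$. So the middle map is a $\Q$-equivalence, and the same holds for its retract.
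\end{proof}

\begin{corollary}\label{cor:Induction}
If $\kappa_S$ and $\kappa_{X_0}$ are $\Q$-equivalences, so is $\kappa_X$.
\end{corollary}
\begin{proof}
Realization preserves fiber sequences of spectra, so $|F(\Delta_\bullet)|$ is the fiber of $\K(X_0)\to\K(S)$. Likewise, $K(k)^X$ is the fiber of $K(k)^{X_0}\to K(k)^S$. For $j\geq0$, the group $\pi_j$ of a fiber is determined by $\pi_j$ and $\pi_{j+1}$ of the other two terms, so by the five lemma $|F(\Delta_\bullet)|\to K(k)^X$ is a $\Q$-equivalence. Now apply Proposition~\ref{prop:Excision}.
\end{proof}

\section{Proof of Theorem~\ref{thm:KTheory}}
We first prove the theorem for a finite cover of $M$, by induction along a hierarchy. We then descend to $M$ by showing that permutation representations are trivial in $\hRep(M;k)\otimes\Q$.

\subsection{A cover with a malnormal hierarchy}
\begin{proposition}\label{prop:Hierarchy}
There is a regular finite cover $M'$ of $M$, with special fundamental group, such that $\kappa_{M'}$ is a $\Q$-equivalence.
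\end{proposition}
\begin{proof}
By Kahn--Markovic~\cite{KahnMarkovic} and separability, $M$ has a finite cover $M_1$ with special fundamental group containing an embedded, closed, orientable quasi-Fuchsian surface. Starting with this surface, cut $M_1$ into balls by a Haken hierarchy of connected, two-sided, incompressible surfaces $S_1,\dots,S_e$~\cite[Chapter~13]{Hempel}. After the first cut all components are pieces, so each $\pi_1(S_i)$ is quasiconvex. A separable quasiconvex subgroup of a torsion-free hyperbolic group is malnormal in a finite index subgroup containing it~\cite[Theorem~1.6, Lemma~1.7]{WZ}. Choose such a subgroup $G_i\subset\pi_1(M_1)$ for each $\pi_1(S_i)$, let $\Pi\subset\bigcap G_i$ be a finite index normal subgroup of $\pi$, and let $M'$ be the corresponding cover.

Every component of the preimage of $S_i$ has a group which is malnormal in $\Pi$, hence in every subgroup of $\Pi$ containing it. Cutting along these components one at a time, we reduce $M'$ to balls by cuts of the kind considered in Section~\ref{sec:Excision}.

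The map $\kappa$ is an equivalence for a point, and is compatible with disjoint unions. Cutting along disks, Corollary~\ref{cor:Induction} shows that it is a $\Q$-equivalence for each piece that is a handlebody, and hence for each surface with boundary in the hierarchy. If $S$ is a closed surface in the hierarchy, then $S\times I$ is a piece. A non-separating simple closed curve $c$ generates a malnormal subgroup of $\pi_1(S)$. The annulus $c\times I$ is homotopy equivalent to a solid torus, and cutting along it gives a handlebody. So $\kappa_S$ is a $\Q$-equivalence as well. The result now follows from Corollary~\ref{cor:Induction} by induction along the hierarchy.
\end{proof}

\subsection{Representations with finite image}
Let $G$ be a finitely generated group. We call $x\in\widehat G$ \emph{visible} if there are a finite index subgroup $U\subset G$ with $x\in\widehat U$ and a homomorphism $u\colon U\to\Z$ whose extension $\widehat U\to\widehat\Z$, also denoted by $u$, satisfies $u(x)\neq0$.

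\begin{lemma}\label{lemma:Visible}
Every non-trivial element of $\widehat\pi$ is visible.
\end{lemma}
\begin{proof}
An element is visible if its image under some homomorphism of finitely generated groups is visible. We also claim that $x$ is visible if some power $x^j$ is. Let $U$ and $u$ be given for $x^j$, let $N\subset U$ be a finite index normal subgroup of $G$, and let $e$ be the order of $x$ in $G/N$. Let $U'$ be the preimage in $G$ of the cyclic subgroup of $G/N$ generated by $x$. The transfer $U'\to H_1(N)$ followed by $u$ takes $x$ to $u(x^e)$. This is non-zero since $ju(x^e)=eu(x^j)$ and $\widehat\Z$ is torsion-free.

If $G$ is free, every $x\neq1$ is visible. Indeed, choose a finite quotient in which $x$ has order $e>1$, and let $U$ be the preimage of the cyclic group generated by $x$. Since $U$ is free, the map $U\to\Z/e$ lifts to $\Z$.

We next prove the same for a right-angled Artin group $G$, by induction on the number of generators. Let $a$ be a generator, $G_0$ the subgroup generated by the other generators, and $L\subset G_0$ the subgroup generated by those that commute with $a$. If the retraction $\widehat G\to\widehat G_0$ does not kill $x$, we are done by induction. Otherwise, choose a finite quotient $f$ of $G$ with $f(x)\neq1$. It factors through the HNN extension
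\begin{equation}
G'=\big\langle f(G_0),a\bigm\vert[a,f(L)]=1\big\rangle .
\end{equation}
The kernel of $G'\to f(G_0)$ has finite index and acts freely on the Bass--Serre tree, so it is a finitely generated free group. The image of $x$ is a non-trivial element of its completion, and is therefore visible.

Finally, let $1\neq x\in\widehat\pi$. Some positive power of $x$ lies in $\widehat\Pi$, and it is non-trivial by Theorem~\ref{thm:WZ}. Since $\Pi$ is a virtual retract of a right-angled Artin group $G$, the map $\widehat\Pi\to\widehat G$ is injective. So this power is visible, and hence so is $x$.
\end{proof}

\begin{proposition}\label{prop:Permutation}
If $p\colon M'\to M$ is a connected regular cover of degree $d$, then $[p_*1]=d$ in $\hRep(M;k)\otimes\Q$.
\end{proposition}
\begin{proof}
Tensor product and pushforward respect polynomial families, so they are defined on $\hRep$. Let $I$ be the kernel of the ring homomorphism $\Ch(\pi)\to\hRep(M;k)\otimes\Q$ given by~\eqref{eq:Characters}.

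Given $1\neq x\in\widehat\pi$, choose $U$ and $u$ by Lemma~\ref{lemma:Visible}, and $e$ with $u(x)\not\equiv0\pmod e$. Let $g\in\SL(2e,\Z)$ be the permutation matrix of two disjoint $e$-cycles. As $g$ is a product of elementary matrices, there is $g(t)\in\SL(2e,k[t])$ with $g(0)=1$ and $g(1)=g$. Then $\gamma\mapsto g(t)^{u(\gamma)}$ is a polynomial family of representations of $U$. The difference of the characters at $t=0$ and $t=1$ is $2e-\operatorname{tr}(g^u)$, which is non-negative, and positive at $x$. Inducing to $\pi$, we get a non-negative element of $I$ that is positive at $x$.

Let $N=\pi_1(M')$. By compactness, a finite sum $f\in I$ of such elements is positive on $\widehat\pi\setminus\widehat N$. The function equal to $1/f$ on this set and to $0$ on $\widehat N$ belongs to $\Ch(\pi)$. Multiplying it by $f$ gives $1-\mathbf 1_N\in I$, as required.
\end{proof}

\subsection{The proof}
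Let $p\colon M'\to M$ be the cover in Proposition~\ref{prop:Hierarchy}, of degree $d$. On $\hRep\otimes\Q$ we have $p_*p^*=d$ by Proposition~\ref{prop:Permutation}, while $p^*p_*$ is the sum over all deck transformations. Hence $p^*$ identifies $\hRep(M;k)\otimes\Q$ with the invariants of the deck group in $\hRep(M';k)\otimes\Q$. The same is true for cohomology with coefficients in a $\Q$-vector space. The map~\eqref{eq:KIso} is $\pi_0(\kappa_M)$ followed by the Chern--Dold isomorphism
\begin{equation}
\pi_0\big(K(k)^M\big)\otimes\Q\cong\bigoplus_jH^j(M;K_j(k)\otimes\Q).
\end{equation}
It is natural, and it is an isomorphism for $M'$ by Proposition~\ref{prop:Hierarchy}. Taking invariants shows that it is an isomorphism for $M$.\qed

\section{Proof of Theorem~\ref{thm:Main} and the corollaries}
The components of~\eqref{eq:KIso} in degrees $0$ and $1$ are the rank and the determinant. For a representation $\rho$ in $\SL(n,k)$, the components in degrees $j=2,3$ are the maps
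\begin{equation}
\rho_*\colon H_j(M;\Q)\to H_j(\SL(k);\Q)=K_j(k)\otimes\Q .
\end{equation}

\subsection{Proof of Corollary~\ref{cor:Polynomial}}
If $F$ exists, then $m[\rho_0]=m[\rho_1]$ in $\hRep(M;k)$, so the maps on homology agree. Conversely, if they agree, Theorem~\ref{thm:KTheory} gives $m\geq1$ with $m[\rho_0]=m[\rho_1]$ in $\hRep(M;k)$. The differences $[E(0)]-[E(1)]$ form a subgroup of $\Rep(M;k)$, as one sees by taking direct sums and by substituting $1-t$ for $t$. There are thus a single family $E$ over $k[t]$ and a representation $\tau'$ over $k$ with
\begin{equation}
m\rho_0\oplus E(1)\oplus\tau'\cong m\rho_1\oplus E(0)\oplus\tau' .
\end{equation}
The determinant of $E$ is independent of $t$, so by adding a summand of rank one to $\tau'$ we may assume that $E\oplus\tau'$ has determinant $1$. Now take $F=m\rho_1\oplus E\oplus\tau'$ and $\tau=E(1)\oplus\tau'$. The last statement holds since $K_2(\Qbar)\otimes\Q=0$.\qed

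\subsection{Proof of Theorem~\ref{thm:Main}}
The representation varieties are defined over $\Q$. Hence $\Aut(\C)$ permutes their irreducible components and their connected components, and each irreducible component contains a point over $\Qbar$. Clearly (c) implies (b), and (b) implies (a) by (V1).

Assume (a). For $i=0,1$, let $Z_i$ be an irreducible component containing $\rho_i$, and let $\rho_i'\in Z_i$ be defined over $\Qbar$. By (V1), $\Vol(\sigma\rho_i')=\Vol(\sigma\rho_i)$ for all $\sigma$, so by (V2), $\rho_0'$ and $\rho_1'$ have the same Bloch invariant. Corollary~\ref{cor:Polynomial} gives a polynomial family $F$ with $F(i)\cong m\rho_i'\oplus\tau'$ for $i=0,1$. The image of the irreducible variety $Z_0\times\C\times Z_1$ under
\begin{equation}
(x,t,y)\mapsto mx\oplus F(t)\oplus my
\end{equation}
lies in a single irreducible component. Letting $\tau=m\rho_0'\oplus m\rho_1'\oplus\tau'$, the images of $(\rho_0,0,\rho_1')$ and $(\rho_0',1,\rho_1)$ are conjugate to $m\rho_0\oplus\tau$ and $m\rho_1\oplus\tau$, respectively. Irreducible components are invariant under conjugation, so (c) holds.\qed

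\subsection{Proof of Corollary~\ref{cor:Bloch}}
The map is a well defined homomorphism by (V1) and (V2). Every element of $D(M)$ is a difference of two representations of the same rank, so the map is injective by Theorem~\ref{thm:Main}. Let $x\in\B(\Qbar)$. By Theorem~\ref{thm:KTheory}, there are representations $V,V'$ over $\Qbar$ such that $[V]-[V']$ maps to a positive multiple of $(0,0,0,x)$ under~\eqref{eq:KIso}. Their determinants differ by a character of finite order, so they agree after passing to multiples. Adding the inverse of the common determinant to both, we obtain special linear representations whose Bloch invariants differ by a positive multiple of $x$.\qed

\subsection{Proof of Corollary~\ref{cor:Cover}}
Let $M'$ be a finite cover whose group $\Pi$ is a virtual retract of a right-angled Artin group $G$. The space $\Hom(G,\GL(N,\C))$ is path connected for all $N$. Indeed, the image $g$ of a generator can be moved to the identity through the connected group of units of $\C[g]$, and this preserves all commutation relations.

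Let $m$ and $\tau$ be as in Theorem~\ref{thm:Main}(b). Pulling back by the retraction and inducing, we see that $\tau|_\Pi$ is a direct summand of the restriction of a representation of $G$. Deform this representation to the trivial one, adding the inverse of the determinant along the path. This gives a special linear representation $\tau'$ of $\Pi$ such that $\tau|_\Pi\oplus\tau'$ lies in the component of a trivial representation. Adding $\tau'$ to the restrictions of $m\rho_0\oplus\tau$ and $m\rho_1\oplus\tau$ proves the result.\qed

\end{document}
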